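\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Exact sampling from the triangular antiferromagnet in any field\\
below the mean-field threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The summary state method gives exact samples from frustrated spin systems, but
for the triangular Ising antiferromagnet in zero field its single-site version
was found to stall at $T\approx4.84$. We prove that a block version converges
in $O(\log N)$ sweeps at every $T\ge2.8$, for arbitrary site-dependent magnetic
fields. Throughout this range the Gibbs state is unique and correlations decay
exponentially. The best earlier guarantee for arbitrary fields follows from a
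recent mean-field spectral criterion, which stops at $T=2/\ln2\approx2.885$. We
pass this barrier by summing out one quarter of the spins. This produces a
reaction term that can be bounded without any knowledge of the fields.
\end{abstract}

\maketitle

\section{Introduction}

A Markov chain run for a fixed time gives only approximate samples from a
Boltzmann distribution. Coupling from the past~\cite{PW} removes the error,
provided one can certify that the trajectories from all initial states have
merged. For distributions that are not attractive, the usual certificate is a
summary state, or bounding chain~\cite{Huber,HN}, in which each spin is either
known or marked {\tt ?}.

Childs, Patterson and MacKay~\cite{CPM} applied this method to the triangular
Ising antiferromagnet. They found numerically that in zero field its running
time diverges at $T=4.839$, where there is no phase transition. They also mapped
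this threshold as a function of a uniform field, and suggested that working
with groups of spins should lower it.

Several rigorous results have since become available. Write
$\theta=\tanh(1/T)$. The single-site summary state provably converges under
Dobrushin's condition~\cite{PB}, which holds for $6\theta<1$, or $T>5.95$. Other
exact samplers need only strong spatial mixing~\cite{Spinka,FGY,AJ}. Tree
methods establish this for $5\theta<1$~\cite{Weitz}, or down to $T\approx4.2$
when the connective constant is used~\cite{SSY}. None of these estimates
profits from frustration. Recently Guo, Spielman and Zhang~\cite{GSZ} proved
rapid mixing, in any field, whenever the largest eigenvalue of the signed matrix
$(\tanh\beta J_{uv})$ is below one. On the triangular lattice this is the
mean-field condition $3\theta<1$, or $T>2.885$. It is the closest earlier work,
and the best bound for arbitrary fields that we know of. In zero field Pfaffian
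methods sample at any temperature in $O(N^{3/2})$ operations~\cite{TM}, but they
do not allow a field.

Here we prove convergence for $\theta\le0.343$, which includes every $T\ge2.8$.
In \S\ref{sec:method} we describe the algorithm. In \S\ref{sec:model} we
introduce the model and state the theorem, which is proved in
\S\ref{sec:results}. We close with the limitations of the result.

\section{Coupling from the past with block summary states}
\label{sec:method}

Consider spins $\sigma_v=\pm1$ on an $L\times L$ periodic triangular lattice
with $N=L^2$ sites, and a nearest-neighbor Boltzmann distribution $\mu$. A
summary state is an element of $\{+,-,\mbox{\tt ?}\}^N$. It represents all
configurations obtained by filling in the {\tt ?}'s. As in Ref.~\cite{Spinka},
we update blocks of spins. As in Ref.~\cite{Huber}, the way the random numbers
are used may depend on the current summary state.

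Fix integers $r$ and $\ell$, and suppose $L\ge2r+3$. A block $B$ is a ball of
radius $r$ in the graph distance $d$. It has $|B|=3r^2+3r+1$ sites, and its
outer boundary $\partial B$ has $6(r+1)$ sites. We regard $B\cup\partial B$ as a
subset of the infinite lattice and measure distances there. One step of the
algorithm is as follows.

\begin{enumerate}
\item Choose the center of $B$ uniformly, and draw independent uniform numbers
$U_v\in[0,1]$ for $v\in B$. Let $Q$ be the set of {\tt ?}'s on $\partial B$.
Call $v\in B$ \emph{far} if $d(v,w)>\ell$ for all $w\in Q$. Order $B$ by a fixed
rule that puts the far sites first.

\item A configuration is updated by visiting $B$ in this order and setting
$\sigma_v=+$ exactly when $U_v\le p_v$. Here $p_v$ is the probability of
$\sigma_v=+$, conditional on $\partial B$ and on the sites already visited.

\item The summary state is updated by visiting the far sites in the same order.
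Let $p_v^{\min}$ and $p_v^{\max}$ be the extremes of $p_v$ over all fillings of
$Q$. Set $v$ to $+$ if $U_v\le p_v^{\min}$, and to $-$ if $U_v>p_v^{\max}$. If
neither holds at some far site, stop and set all of $B$ to {\tt ?}. In any case,
set the sites of $B$ that are not far to {\tt ?}.
\end{enumerate}

The new summary state represents the image of every configuration represented
by the old one. Conditional on the earlier steps, step 2 is a heat-bath update
of a uniformly chosen block, whatever the order of the sites. It therefore
preserves $\mu$.

An \emph{epoch} starts with every site marked {\tt ?} and runs for
\begin{equation}
t_*=\big\lceil(2N/|B|)\ln(2N)\big\rceil
\label{eq:epoch}
\end{equation}
steps. It defines a random map $F$ on configurations, and $F$ is constant if no
{\tt ?} remains. We generate independent epochs $F_1,F_2,\ldots$ until the first
one, $F_n$, that ends with no {\tt ?}. We then return the value of the constant
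map $F_1\circ\cdots\circ F_n$, by replaying the stored epochs.

If $n$ is almost surely finite, the output is exact. Indeed, let $X\sim\mu$ be
independent of the epochs. Then $F_1\circ\cdots\circ F_j(X)$ has law $\mu$ for
every $j$, and it equals the output whenever $n\le j$.

\section{The Ising model}
\label{sec:model}

Let $\TT$ be the infinite triangular lattice. For a finite set
$\Lambda\subset\TT$, or for the periodic lattice, the antiferromagnet with
$J=-1$ and fields $H_v$ has distribution
\begin{equation}
\mu(\sigma)\propto\prod_v e^{h_v\sigma_v}
\prod_{\langle uv\rangle}(1-\theta\sigma_u\sigma_v),
\qquad \theta=\tanh\beta,\quad h_v=\beta H_v,\quad \beta=1/T .
\label{eq:model}
\end{equation}
The fields are arbitrary real numbers. Conditioning on a spin removes its site
and shifts the neighboring fields, so the family (\ref{eq:model}) is closed
under conditioning. In particular it includes all boundary conditions.

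In zero field there is no transition at positive temperature~\cite{Wannier}. In
a uniform field the model can order at low temperature~\cite{QWB}, so some
restriction on $T$ is to be expected.

\begin{theorem}
There are absolute constants $C,\xi,r,\ell$ such that the following holds for
every $0<\theta\le0.343$, and so for every $T\ge2.8$, with arbitrary fields.
\begin{enumerate}
\item[(a)] For every finite $\Lambda\subset\TT$ and distinct $u,v\in\Lambda$,
\begin{equation}
\big|\mu(\sigma_v=+\mid\sigma_u=+)-\mu(\sigma_v=+\mid\sigma_u=-)\big|
\le Ce^{-d(u,v)/\xi}.
\label{eq:decay}
\end{equation}
Consequently the Gibbs state on $\TT$ is unique.
\item[(b)] For $L\ge2r+3$, the algorithm of \S\ref{sec:method} returns an exact
sample from $\mu$ in an expected $O(N\log N)$ operations, that is, $O(\log N)$
sweeps.
\end{enumerate}
\end{theorem}

As usual, an operation includes arithmetic on real numbers and the drawing of a
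uniform number.

\section{Results}
\label{sec:results}

The plan is to apply a spectral criterion to a marginal of $\mu$ instead of to
$\mu$ itself. Salas and Sokal~\cite{SS} used decimation in this way to improve
Dobrushin's criterion.

\subsection{A criterion for a spectral gap}

The marginal has many-body interactions, so we need a form of the criterion that
allows them. It belongs to the family of discrete Bochner
criteria~\cite{BCDP}, and for pair interactions it reduces to the condition of
Ref.~\cite{GSZ}. We claim no novelty for it, but include a short proof.

\begin{lemma}
\label{lem:gap}
Let $\nu$ be proportional to a positive function $Z$ on $\{\pm1\}^n$. For each
$k$ let $Z_k>0$ be a function that does not depend on $\sigma_k$. For $k\ne l$
let $Z_{kl}=Z_{lk}$ depend on neither $\sigma_k$ nor $\sigma_l$. Define
\begin{equation}
M_{kk}=1,\qquad
M_{kl}(\sigma)=\sigma_k\sigma_l\Big(1-\frac{Z\,Z_{kl}}{Z_kZ_l}\Big).
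\label{eq:M}
\end{equation}
Suppose $y^{\mathsf T}M(\sigma)y\ge\gamma|y|^2$ for all $\sigma$ and $y$, where
$\gamma>0$. Then every function $f$ satisfies
\begin{equation}
\gamma\Var_\nu f\le\sum_k\E_\nu(f-P_kf)^2,
\label{eq:poincare}
\end{equation}
where $P_k$ is the conditional expectation given all spins but $\sigma_k$.
\end{lemma}

\begin{proof}
For each $k$ take a function $\eta_k(\sigma_1,\ldots,\sigma_{k-1})$, and put
\[
y_k=\eta_kZ_k/Z,\qquad Y=\sum_k\sigma_ky_k .
\]
Summing over $\sigma_k$ shows that $\E_\nu[\sigma_ky_kg]=0$ whenever $g$ does
not depend on $\sigma_k$. In particular $\E_\nu Y=0$. By Eq.~(\ref{eq:M}),
\[
Y^2=y^{\mathsf T}My+\sum_{k\ne l}\sigma_k\sigma_l\,\eta_k\eta_l\,Z_{kl}/Z .
\]
Each term of the last sum has mean zero, as one sees by summing over the spin
with the larger index. Hence $\E_\nu Y^2\ge\gamma\,\E_\nu|y|^2$.

The linear map $\eta\mapsto Y$ is therefore injective. Its domain has dimension
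$\sum_k2^{k-1}=2^n-1$, so its range is the whole space of functions of mean
zero. Choose $\eta$ with $Y=f-\E_\nu f$. Then
\[
\Var_\nu f=\sum_k\E_\nu\big[\sigma_ky_k(f-P_kf)\big]
\le\Big(\frac{\Var_\nu f}{\gamma}\Big)^{1/2}
\Big(\sum_k\E_\nu(f-P_kf)^2\Big)^{1/2}. \qedhere
\]
\end{proof}

We always obtain $Z_k$ by deleting from the model every factor that contains
$\sigma_k$, and $Z_{kl}$ by doing so for both spins. Applied directly to
Eq.~(\ref{eq:model}), this gives $M=I+\theta A$, with $A$ the adjacency matrix.
The least eigenvalue of $A$ tends to $-3$ for large regions, which is the origin
of the barrier $\theta=1/3$.

\subsection{Summing out one quarter of the spins}

One might try to sum out one of the three sublattices of $\TT$. If its spins are
frozen by strong fields, however, what remains is a honeycomb lattice with
$M=I+\theta A$, and the barrier is unchanged. We use instead a coset of $2\TT$,
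which meets all three sublattices equally. Its sites will be called
\emph{centers}.

The other sites form a kagome lattice, whose hexagons surround the centers. We
use three features of this geometry:
\begin{itemize}
\item each kagome site lies in two kagome triangles and two hexagons;
\item each kagome edge lies in one kagome triangle and one hexagon;
\item two kagome sites have at most one hexagon in common.
\end{itemize}

Let $K$ be the set of kagome sites in $\Lambda$, and $\nu$ the marginal of $\mu$
on $K$. No two centers are adjacent, so $\nu$ is proportional to
\[
Z=\prod_{k\in K}e^{h_k\sigma_k}
\prod_{\langle kl\rangle\subset K}(1-\theta\sigma_k\sigma_l)
\prod_{c}G_c,\qquad
G_c=\sum_{s=\pm1}e^{h_cs}\prod_{k\in K,\ k\sim c}(1-\theta\sigma_ks),
\]
where $c$ runs over the centers in $\Lambda$. Let $m_c\in(-1,1)$ be the
conditional mean of the spin at $c$, given the spins in $K$. For $k$ on the
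hexagon of $c$, set
\begin{equation}
\omega_k=\frac{\theta\sqrt{1-m_c^2}}{1+\theta\sigma_km_c}.
\label{eq:omega}
\end{equation}
The dependence on $c$ is left implicit. If $c\notin\Lambda$, set $\omega_k=0$.

Since $(1-\theta\sigma_ks)^{-1}=(1+\theta\sigma_ks)/(1-\theta^2)$, deleting $k$
multiplies $G_c$ by $(1+\theta\sigma_km_c)/(1-\theta^2)$. Deleting two sites $k$
and $l$ of the hexagon multiplies it by
\[
\frac{1+\theta(\sigma_k+\sigma_l)m_c+\theta^2\sigma_k\sigma_l}{(1-\theta^2)^2}.
\]
Thus $G_c$ contributes the factor $1+\sigma_k\sigma_l\omega_k\omega_l$ to
$ZZ_{kl}/(Z_kZ_l)$. An edge between $k$ and $l$ contributes
$1-\theta\sigma_k\sigma_l$, and all other factors cancel. For $k\ne l$ we obtain
\begin{equation}
M_{kl}=\begin{cases}
\theta-(1-\theta\sigma_k\sigma_l)\,\omega_k\omega_l & k,l\text{ adjacent},\\
-\omega_k\omega_l & k,l\text{ on a common hexagon, not adjacent},\\
0&\text{otherwise}.
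\end{cases}
\label{eq:Mdec}
\end{equation}
Eliminating a Gaussian variable at $c$ would also subtract $\omega_k^2$ from the
diagonal. The absence of this subtraction is the reaction term that we exploit.

Extend $y$ by zero to the kagome sites outside $\Lambda$, and give those sites
the nominal spin $+1$ in Eq.~(\ref{eq:omega}). With $z_k=\omega_ky_k$, the terms
of $y^{\mathsf T}My$ that come from one hexagon and contain $\omega$ sum to $-W$,
where
\[
W=\Big(\sum_kz_k\Big)^2-\sum_kz_k^2
-2\theta\sum_{\langle kl\rangle}\sigma_k\sigma_lz_kz_l .
\]
The sums run over the six sites and six edges of the hexagon. We have
$\sum_kz_k^2=\frac12\sum_{\langle kl\rangle}(z_k^2+z_l^2)$, and by the
Cauchy--Schwarz inequality
\[
\Big(\sum_kz_k\Big)^2=\frac14\Big(\sum_{\langle kl\rangle}(z_k+z_l)\Big)^2
\le\frac32\sum_{\langle kl\rangle}(z_k+z_l)^2 .
\]
Hence $W\le\sum_{\langle kl\rangle}V_{kl}$, where
\begin{equation}
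V_{kl}=z_k^2+z_l^2+(3-2\theta\sigma_k\sigma_l)z_kz_l .
\label{eq:V}
\end{equation}
Assigning each kagome edge to its triangle $\Delta$ gives
\begin{equation}
y^{\mathsf T}My\ge\sum_\Delta\Phi_\Delta,\qquad
\Phi_\Delta=\frac12\sum_{k\in\Delta}y_k^2
+\sum_{\langle kl\rangle\subset\Delta}\big(2\theta y_ky_l-V_{kl}\big).
\label{eq:cells}
\end{equation}

\subsection{The estimate on one triangle}

\begin{lemma}
\label{lem:cell}
There is an absolute constant $\gamma_0>0$ such that
$\Phi_\Delta\ge\gamma_0\sum_{k\in\Delta}y_k^2$ for all $\theta\le0.343$, all
spins, and all values of $m_c$ at the three adjacent centers.
\end{lemma}

\begin{proof}
Put $\tau=\theta/0.343\le1$. We first bound $V_{kl}$ independently of the spins
and of $m_c$, and then check a finite list of quadratic forms.

The identity
$(1+\theta\sigma m)^2-(1-\theta^2)(1-m^2)=(\theta\sigma+m)^2$ gives
\begin{equation}
\omega_k^2\le\frac{\theta^2}{1-\theta^2}\le0.134\,\tau .
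\label{eq:wbound}
\end{equation}
If $\sigma_k=\sigma_l$, then $\omega_k=\omega_l$. If $\sigma_k\ne\sigma_l$, then
\begin{equation}
\omega_k\omega_l\le\theta^2,\qquad
\omega_l\ge\frac{1-\theta}{1+\theta}\,\omega_k ,
\label{eq:unequal}
\end{equation}
and the same holds with $k$ and $l$ exchanged.

\emph{Edges with $y_ky_l\ge0$.} The coefficient of $y_ky_l$ in
Eq.~(\ref{eq:V}) is at most $3(0.134\,\tau)$ for equal spins. For unequal spins
it is at most $(3+2\theta)\theta^2\le0.434\,\tau$. So $V_{kl}\le\tau\bar V_{kl}$,
where
\[
\bar V_{kl}=0.134\,(y_k^2+y_l^2)+0.434\,y_ky_l .
\]

\emph{Edges with $y_ky_l\le0$.} Now $V_{kl}=p^2+q^2-\kappa pq$, with $p=|z_k|$,
$q=|z_l|$ and $\kappa=3-2\theta\sigma_k\sigma_l$. Label the ends so that
$p\ge q$. For any $\lambda\ge1$ with $\lambda+1/\lambda\le\kappa$,
\[
V_{kl}\le(p-\lambda q)(p-q/\lambda)\le\max\{0,\ p(p-\lambda q)\}.
\]
For equal spins we may take $\lambda=1.6$, since $2.225\le3-2\theta$. For
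unequal spins we may take $\lambda=2.6+2\theta$, since then $1/\lambda<0.4$.
This second choice satisfies
\[
\lambda\,\frac{1-\theta}{1+\theta}
=\Big(2+\frac{0.6}{1+\theta}\Big)(1-\theta)>1.6\qquad(\theta\le0.343).
\]
In both cases $p(p-\lambda q)\le\omega_k^2|y_k|\,(|y_k|-1.6|y_l|)$, using
Eq.~(\ref{eq:unequal}) in the second. By Eq.~(\ref{eq:wbound}) we again have
$V_{kl}\le\tau\bar V_{kl}$, now with
\[
\bar V_{kl}=0.134\,g(|y_k|,|y_l|),\qquad
g(x,z)=\max\{0,\ z^2-1.6xz,\ x^2-1.6xz\}.
\]
The two definitions of $\bar V_{kl}$ agree when $y_ky_l=0$.

It follows that $\Phi_\Delta\ge\frac12(1-\tau)|y|^2+\tau\bar\Phi$, where $y$ now
has three components and
\[
\bar\Phi=\frac12|y|^2+\sum_{\langle kl\rangle}\big(0.686\,y_ky_l-\bar V_{kl}\big).
\]
The function $\bar\Phi$ has no parameters, and it is continuous, even, and
homogeneous of degree two. It suffices to show that it is positive for $y\ne0$.

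If all three components have the same sign, then
$\bar\Phi=0.232|y|^2+0.252\sum y_ky_l>0$. Otherwise we may take $y=(x,x',-z)$
with $x,x',z\ge0$, and
\[
\bar\Phi=0.366(x^2+x'^2)+0.252\,xx'+0.5z^2-0.686\,z(x+x')
-0.134\,[g(x,z)+g(x',z)].
\]
Number the three entries in the maximum defining $g$ as $0,1,2$. Then $\bar\Phi$
is the minimum, over pairs $(i,j)$, of the quadratic forms
\[
a_ix^2+a_jx'^2+2\rho\,xx'-2b_ixz-2b_jx'z+(0.5-e_i-e_j)z^2 ,
\]
with $\rho=0.126$ and
\[
(a_0,b_0,e_0)=(0.366,\,0.343,\,0),\quad
(a_1,b_1,e_1)=(0.366,\,0.2358,\,0.134),\quad
(a_2,b_2,e_2)=(0.232,\,0.2358,\,0).
\]
Since $a_ia_j>\rho^2$, such a form is positive definite exactly when
\[
S_{ij}=\frac{a_jb_i^2+a_ib_j^2-2\rho b_ib_j}{a_ia_j-\rho^2}<0.5-e_i-e_j .
\]
Up to symmetry there are six cases. The values of $S_{ij}$ below are rounded
upward.
\begin{center}
\begin{tabular}{c|cccccc}
$(i,j)$ & $(0,0)$ & $(0,1)$ & $(0,2)$ & $(1,1)$ & $(1,2)$ & $(2,2)$\\ \hline
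$S_{ij}$ & 0.479 & 0.365 & 0.395 & 0.227 & 0.279 & 0.311\\
$0.5-e_i-e_j$ & 0.500 & 0.366 & 0.500 & 0.232 & 0.366 & 0.500
\end{tabular}
\end{center}
The closest case is $S_{01}=0.0430281\ldots/0.11808=0.36439\ldots$. All six
forms are positive definite.
\end{proof}

Each kagome site lies in two triangles, so Eq.~(\ref{eq:cells}) and
Lemma~\ref{lem:cell} give $y^{\mathsf T}My\ge2\gamma_0|y|^2$. By
Lemma~\ref{lem:gap}, the marginal $\nu$ satisfies Eq.~(\ref{eq:poincare}) with
$\gamma=2\gamma_0$, for every $\Lambda$ and all fields.

\subsection{Decay of correlations}

We now prove part (a) by the standard argument that turns a spectral gap into
decay of correlations~\cite{Martinelli}. Given $u$ and $v$, choose from the four
cosets of $2\TT$ one that contains neither, and use it as the set of centers.
Then $u,v\in K$.

Run the continuous-time heat-bath dynamics for $\nu$, started from $\nu$. Each
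site has a Poisson clock of rate one, with an independent uniform number at each
ring. An update depends on at most ten other sites, all within distance two. By
Eq.~(\ref{eq:poincare}), the variance of $\E[\sigma_u(t)\mid\sigma(0)]$ is at
most $e^{-2\gamma t}$, and likewise for $v$. Therefore
\[
|\Cov_\nu(\sigma_u,\sigma_v)|\le e^{-2\gamma t}
+\E\big|\Cov\big(\sigma_u(t),\sigma_v(t)\mid\sigma(0)\big)\big| .
\]

Let $n=\lceil d(u,v)/4\rceil$, and switch off all clocks farther than $2(n-1)$
from $u$. This can change $\sigma_u(t)$ only if some chain of $n$ successively
interacting sites, starting at $u$, rings at decreasing times in $[0,t]$. The
probability of such a chain is at most $(10t)^n/n!$, which is at most $e^{-n}$
for $t=n/(10e^2)$.

Modify $\sigma_v(t)$ in the same way. Since $4(n-1)<d(u,v)$, the two modified
spins use disjoint sets of clocks, and so are independent given $\sigma(0)$.
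Each modification changes the conditional covariance by at most $4e^{-n}$. Hence
\[
|\Cov_\mu(\sigma_u,\sigma_v)|\le e^{-\gamma n/(5e^2)}+8e^{-n}
\le Ce^{-d(u,v)/\xi}
\]
with absolute constants $C\ge1$ and $\xi$.

The left side of Eq.~(\ref{eq:decay}) equals
$|\Cov_\mu(\sigma_u,\sigma_v)|/\Var_\mu\sigma_u$, and it does not depend on
$h_u$. We may thus choose $h_u$ so that $\sigma_u$ has mean zero and variance
one, which proves Eq.~(\ref{eq:decay}).

The same bound holds after conditioning on any other spins. Now change the
boundary spins of a ball of radius $R$ one at a time. The conditional law of a
fixed site, given any other sites, changes in total by $O(Re^{-R/\xi})$. By the
chain rule, the law of any fixed finite set of spins becomes independent of the
boundary condition as $R\to\infty$. This proves uniqueness.

\subsection{Convergence of the summary state}

To prove part (b), consider one step of the algorithm. At a far site, changing
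the spins of $Q$ one at a time and applying Eq.~(\ref{eq:decay}) gives
\[
p_v^{\max}-p_v^{\min}\le|Q|\,Ce^{-\ell/\xi}.
\]
The probability that the whole block is set to {\tt ?} by the stopping rule is
therefore at most $|B||Q|Ce^{-\ell/\xi}$. At most $|Q|(3\ell^2+3\ell+1)$ sites
are not far. With $\ell=\lceil\xi\ln(C|B|^2)\rceil$, the expected number of
{\tt ?}'s in $B$ after the step is at most $|Q|(3\ell^2+3\ell+2)$.

Since $\ell=O(\log r)$, we can fix $r$ so large that
\[
6(r+1)(3\ell^2+3\ell+2)\le|B|/2 .
\]
Each {\tt ?} lies in $|B|$ of the $N$ blocks, and on the boundary of $6(r+1)$ of
them. If there are $D$ {\tt ?}'s before the step, their expected number after it
is at most
\[
D-\frac{|B|}{N}D+\frac{6(r+1)(3\ell^2+3\ell+2)}{N}D
\le\Big(1-\frac{|B|}{2N}\Big)D .
\]
By Eq.~(\ref{eq:epoch}), the expected number of {\tt ?}'s at the end of an epoch
is at most $1/2$. An epoch thus succeeds with probability at least $1/2$, and on
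average at most two epochs are needed. Each is generated once and replayed at
most once, and a step costs a bounded number of operations because $r$ is fixed.
This completes the proof of the theorem.

\section{Conclusions}

We have shown that block summary states sample the triangular antiferromagnet
exactly in $O(\log N)$ sweeps for all $T\ge2.8$ and all fields. This range
extends well below the zero-field threshold $4.839$ observed for single-site
summary states. Equation~(\ref{eq:decay}) also implies the strong spatial mixing
required by the linear-time samplers of Refs.~\cite{FGY,AJ}. For regions of the
lattice in a fixed uniform field, those algorithms remove the factor $\log N$.

The gain over the bound $2.885$ that follows from Ref.~\cite{GSZ} is only about
three percent. Its interest is that $3\theta=1$ is the exact limit of the
mean-field criterion, and that the reaction term which breaks this limit
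survives arbitrary fields.

We have not found the optimal constant. Part (a) is false below
$T=2/\ln(2+\sqrt3)\approx1.519$, because $\Lambda$ may be a large piece of the
honeycomb lattice in zero field, which orders there~\cite{Wannier}. It is
natural to ask whether this is the true threshold. The block radius supplied by
our proof is far too large for practical use, and we have not improved the
results of Ref.~\cite{CPM} for the three-state Potts model.

\end{document}
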